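# Uniformization of complete Chern-flat Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of simply connected complete Hermitian manifolds with flat Chern connection, with no hypothesis on the torsion. Every such manifold is an iterated holomorphic fibre bundle with homogeneous fibres and finite-dimensional structure groups. The parallel frame respects this tower, and this property characterizes completeness. It follows that the contractible examples are biholomorphic to $\mathbb C^n$. We also determine all complete Chern-flat metrics on $\mathbb C^n$, all simply connected homotopy types that occur, and all simply connected complex manifolds that occur in dimensions two and three.

## 1. Introduction

A Hermitian manifold is *Chern-flat* if its Chern connection has zero curvature. Completeness refers to the Riemannian distance. By Boothby [B], a simply connected Chern-flat manifold has a global holomorphic unitary frame. Conversely, any holomorphic frame, declared unitary, defines a Chern-flat metric.

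The following was known about the universal cover $\widetilde M$ of a complete Chern-flat manifold $M$.

- If $M$ is compact, $\widetilde M$ is a complex Lie group with a left-invariant metric (Boothby [B]; see also Wang [W]). Miao, Wu and Yang [MWY] extended this to torsion of growth order less than one.
- Li, Wu and Yang [LWY] proved that $\widetilde M$ is biholomorphic to a complex Lie group if the torsion grows polynomially. They also proved that it is biholomorphic to $\mathbb C^n$ if holomorphic functions of polynomial growth give local coordinates somewhere.
- Without growth hypotheses, $\widetilde M$ is elliptic in Gromov's sense [LWY]. It need not be a group, or even Stein. One example that is not a group is $Q\times\mathbb C$, where $Q=\{z_1^2+z_2^2+z_3^2=1\}$ [LWY].

These authors ask for a description of all complete Chern-flat metrics on simply connected manifolds. In [LWY, §1.2] they conjecture the answer for $\mathbb C^2$, ask whether $Q$ carries such a metric, and suggest that non-homogeneous examples exist. We answer all of these questions.

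### Results

Manifolds are connected and vector fields are holomorphic. A *system* on a complex manifold $M$ is a tuple $E=(E_1,\dots,E_m)$ of vector fields spanning every tangent space. Put $E_a=\sum a_iE_i$ for $a\in\mathbb C^m$. The system is *complete* if the Hermitian metric
$$|v|=\min\{|a|:E_a(x)=v\},\qquad v\in T_xM,$$
is complete. For a frame, this is the associated Chern-flat metric.

We call $(M,E)$ a *homogeneous extension* of $(B,\bar E)$ if:

- $M=P/H$, where $P\to B$ is a holomorphic principal bundle for a connected complex Lie group $G$, and $H\subset G$ is a closed complex subgroup;
- each $E_i$ is induced by a $G$-invariant field $\tilde E_i$ on $P$ that lifts $\bar E_i$.

In a local trivialization $U\times G/H$, this says that $E_i=\bar E_i+\xi_i(b)$ with $\xi_i:U\to\operatorname{Lie}G$ holomorphic. A *cascade* is a system obtained from a point by finitely many homogeneous extensions.

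**Theorem A (structure).** *A system on a simply connected complex manifold is complete if and only if it is a cascade. In particular, a simply connected Chern-flat manifold is complete if and only if its holomorphic unitary frame is a cascade.*

**Theorem B (uniformization).** *Let $M^n$ be a simply connected complete Chern-flat manifold with $H_i(M;\mathbb Q)=0$ for all $i>0$. Then $M$ is biholomorphic to $\mathbb C^n$. Moreover, there are global coordinates $(z_1,\dots,z_s)\in\mathbb C^{n_1}\times\dots\times\mathbb C^{n_s}$ in which the unitary frame satisfies*
$$E_i z_j=A_{ij}(z_1,\dots,z_{j-1})\,z_j+b_{ij}(z_1,\dots,z_{j-1}),\tag{1}$$
*with entire matrices $A_{ij}$ and entire vectors $b_{ij}$. Conversely, every frame of this form is complete.*

A *compact tower* is a closed manifold obtained from a point by finitely many steps $S\mapsto R/L$. Here $L\subset K$ are compact connected Lie groups and $R\to S$ is a smooth principal $K$-bundle.

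**Theorem C (topology).** *Every simply connected complete Chern-flat manifold is diffeomorphic to a vector bundle over a compact tower. Conversely, every simply connected compact tower is homotopy equivalent to a Stein complete Chern-flat manifold.*

*Consequently, simply connected complete Chern-flat manifolds have finite homotopy type, are rationally elliptic, and have nonnegative Euler characteristic. Some of them are not homotopy equivalent to any homogeneous space of a Lie group.*

**Theorem D (low dimensions).** *Let $M^n$ be a simply connected complete Chern-flat manifold.*

1. *If $n=2$, then $M$ is holomorphically isometric to $\mathbb C^2$ with the unitary coframe*
$$dz_1+(\lambda z_1+\mu)e^{\rho(z_1)}dz_2,\qquad e^{\rho(z_1)}dz_2,$$
*where $\lambda,\mu\in\mathbb C$ and $\rho$ is entire. In particular, $Q$ has no complete Chern-flat metric.*
2. *If $n=3$, then $M$ is biholomorphic to $\mathbb C^3$, $Q\times\mathbb C$ or $SL_2(\mathbb C)$. All three occur.*

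### Method

The Lie algebra generated by a complete frame is usually infinite-dimensional. The main step (Theorem 5) shows that it never induces an infinite-dimensional *primitive* algebra on a leaf of an invariant foliation. From such an algebra we build a nonconstant holomorphic function out of Wronskians. Completeness then forces a Nevanlinna-type characteristic of this function to be bounded, which is impossible.

The Wronskian construction was suggested by Razmyslov's work on identities of Lie algebras of vector fields [R]. The growth argument follows the pattern of Borel's and Nevanlinna's lemmas. The passage from leaves to fibres adapts Tits's normalizer fibration [T]. An analogous finiteness theorem for Banach–Lie groups is due to Omori and de la Harpe [OH]. Cascade decompositions appear in control theory in Krener's work [K].

## 2. The flows of a complete system

Let $E$ be a complete system on $M$, with distance $d$, and fix $p\in M$. Closed balls are compact. Each $E_i$ has length at most one, so it has a flow for all complex times. Hence the free product $\Gamma$ of $m$ copies of $\mathbb C$ acts on $M$: the element $e_i(t)$ of the $i$th copy acts as the time-$t$ flow of $E_i$. Subscripts on $\Gamma$ denote stabilizers.

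A smooth (or holomorphic) *family* is an expression
$$g_s=e_{i_1}(f_1(s))\cdots e_{i_N}(f_N(s))$$
with smooth (or holomorphic) functions $f_l$. It satisfies
$$d(x,g_sx)\le\sum_l|f_l(s)|\qquad\text{for all }x\in M.\tag{2}$$
By the inverse function theorem, each $x$ has a coordinate ball $U$ and a holomorphic family $(\sigma_y)_{y\in U}$ with $\sigma_x=1$ and $\sigma_yx=y$. We call this a *local section* at $x$. In particular, $\Gamma$ is transitive.

**Lemma 1.** *If $M$ is simply connected, every element of $\Gamma_p$ is the endpoint of a smooth family $(g_s)_{s\in[0,1]}$ in $\Gamma_p$ with $g_0=1$.*

*Proof.* These endpoints form a subgroup $\Gamma_p^\circ$. Put $\widehat M=\Gamma/\Gamma_p^\circ$. Suppose two smooth families over a connected parameter manifold satisfy $g_sp=g'_sp$. Then $g_s^{-1}g_s'$ is a family in $\Gamma_p$. So if the two classes in $\widehat M$ agree at one parameter, they agree at all parameters.

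It follows that the maps $y\mapsto[\sigma_yg]$, with $\sigma$ a local section at $gp$, are the sheets of a covering $\widehat M\to M$. It also follows that smooth families give continuous maps into $\widehat M$. Every element of $\Gamma$ is joined to $1$ by a smooth family, so $\widehat M$ is connected. Hence $\widehat M=M$. ∎

Let $\mathfrak g$ be the Lie algebra generated by the $E_i$. Let $\mathfrak G\supset\mathfrak g$ be the Lie algebra of all fields $V$ whose jets satisfy $j^k_xV\in j_x^k\mathfrak g$ for all $x$ and $k$.

**Lemma 2.** *The algebra $\mathfrak G$ is $\Gamma$-invariant. It contains the velocity $\dot g_s\circ g_s^{-1}$ of every one-parameter family.*

*Proof.* For $V\in\mathfrak g$, the map $t\mapsto j_x^k(e_i(t)^*V)$ is entire. Its Taylor coefficients are $j^k_x(\operatorname{ad}_{E_i}^lV)/l!$, so it takes values in the finite-dimensional space $j_x^k\mathfrak g$. This proves invariance. A velocity is a linear combination of $\Gamma$-translates of the $E_i$. ∎

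Let $\Lambda$ be a leaf, with its leaf topology, of a $\Gamma$-invariant holomorphic foliation. Let $\mathfrak l(\Lambda)\subset\mathfrak L(\Lambda)$ consist of the restrictions to $\Lambda$ of those fields in $\mathfrak g$, respectively $\mathfrak G$, that are tangent to $\Lambda$.

Every field in $\mathfrak G$ is an infinitesimal automorphism of the foliation, since this is a condition on 1-jets that holds for $\mathfrak g$. Its transverse components are therefore constant on plaques. If it is tangent to $\Lambda$ at one point, it is tangent along all of $\Lambda$. This gives two facts.

- **(F1)** The algebras $\mathfrak l(\Lambda)$ and $\mathfrak L(\Lambda)$ span $T\Lambda$ and have the same jets at each point. By the identity theorem, they are equal if either is finite-dimensional.
- **(F2)** The group $\Gamma_\Lambda$ is transitive on $\Lambda$ and preserves $\mathfrak L(\Lambda)$.

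A transitive Lie algebra of vector fields is *primitive* at $x$ if the fields vanishing at $x$ form a maximal subalgebra. This depends only on the 1-jets at $x$. By (F1) and (F2), it is the same condition for $\mathfrak l(\Lambda)$ and $\mathfrak L(\Lambda)$, and it does not depend on $x$.

**Lemma 3.** *If $M$ is simply connected and is not a point, there is a $\Gamma$-invariant foliation of positive dimension whose leaves have primitive $\mathfrak l(\Lambda)$.*

*Proof.* Let $\mathfrak G_p$ be the subalgebra of fields vanishing at $p$. Choose a subalgebra $\mathfrak m$ with $\mathfrak G_p\subsetneq\mathfrak m\subset\mathfrak G$ for which $D_p=\mathfrak m(p)$ has least dimension.

The linear part at $p$ of $V\in\mathfrak G_p$ is the map $X(p)\mapsto[X,V](p)$, which preserves $D_p$. By Lemmas 1 and 2, the differential at $p$ of any $g\in\Gamma_p$ is obtained by solving a linear ODE whose coefficients are such linear parts. So it too preserves $D_p$. Thus $D_p$ extends to an invariant distribution $D$, and local sections show that $D$ is holomorphic. As above, brackets with fields of $\mathfrak G$ preserve sections of $D$.

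Given local sections $\xi,\eta$ of $D$, choose $X,Y\in\mathfrak m$ with the same values at $p$. Expanding $[X-\xi,Y-\eta](p)=0$ gives $[\xi,\eta](p)\in D_p$. By invariance, $D$ is integrable. For the leaf through $p$ we have $\mathfrak L(\Lambda)=\mathfrak m|_\Lambda$, which is primitive by minimality. ∎

**Lemma 4.** *Let $\Lambda$ be a leaf of an invariant foliation and let $V\in\mathfrak g$ be tangent to $\Lambda$. There are an integer $\nu\ge1$, a constant $C$, and a holomorphic family $g_t\in\Gamma_\Lambda$ on a disc about $0$ such that*
$$d(x,g_tx)\le C|t|\quad(x\in M),\qquad h\circ g_t=h+t^\nu Vh+O(t^{\nu+1})$$
*for every germ $h$ of a holomorphic function.*

*Proof.* First ignore $\Lambda$. Consider the fields for which such an expansion holds with some family having all $f_l(0)=0$. They include the $E_i$. They are closed under scalar multiples, by rescaling $t$. They are closed under sums, by replacing $t$ with powers of $t$ and composing. They are closed under brackets, because the group commutator of $1+t^aV+\cdots$ and $1+t^bW+\cdots$ is $1+t^{a+b}[V,W]+\cdots$. So every $V\in\mathfrak g$ has such a family $g_t$.

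Now take $x\in\Lambda$ and choose $E_{i_1},\dots,E_{i_b}$ giving a basis of $T_xM/T_x\Lambda$. Put $\tau_s=e_{i_1}(s_1)\cdots e_{i_b}(s_b)$. The map $(s,y)\mapsto\tau_sy$ on $\mathbb C^b\times\Lambda$ is a local biholomorphism at $(0,x)$. Write $g_tx=\tau_{s(t)}y(t)$. Since $V(x)$ is tangent to $\Lambda$, we have $s(t)=O(t^{\nu+1})$.

The family $\tau_{s(t)}^{-1}g_t$ maps $x$ into $\Lambda$, so it preserves $\Lambda$. It has the required expansion, and (2) gives the distance bound. ∎

## 3. Primitive algebras are finite-dimensional

**Theorem 5.** *Let $\Lambda$ be a leaf of an invariant foliation of a complete system. If $\mathfrak l=\mathfrak l(\Lambda)$ is primitive, then $\dim\mathfrak l<\infty$.*

In this section $n=\dim\Lambda$. Suppose that $\dim\mathfrak l=\infty$.

### Step 1. Leading terms

Let $\gamma_j(x)\subset\operatorname{Sym}^jT_x^*\Lambda\otimes T_x\Lambda$ be the space of degree-$j$ Taylor terms of the fields in $\mathfrak l$ that vanish to order at least $j$ at $x$. Its dimension $d_j$ is independent of $x$, by (F1) and (F2). Take $p\in\Lambda$ and put $\mathbb V=T_p\Lambda$.

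We use Cartan's classification [C, GQS, G]. It states that an infinite-dimensional closed primitive Lie algebra of complex formal vector fields is, in suitable coordinates, one of the following:

- all vector fields;
- those preserving a volume form ($n\ge2$), exactly or up to a constant factor;
- those preserving a symplectic form, exactly or up to a constant factor;
- those preserving a contact structure ($n\ge3$).

Apply this to the closure of the Taylor series of $\mathfrak l$ at $p$. We need only the following consequence.

$(*)$ *There is $\xi\in\mathbb V^*$ such that contraction with $\xi$ maps $\gamma_j(p)$ onto $\operatorname{Sym}^j\mathbb V^*$ for every $j$.*

This is clear for the algebra of all vector fields. In the other cases, let $f$ be a homogeneous polynomial of degree $j+1$. Take the field $(\partial_2f)\partial_1-(\partial_1f)\partial_2$, or the Hamiltonian or contact field of $f$ in Darboux coordinates with $z_1,z_2$ conjugate. This field vanishes to order at least $j$. Its first component $\pm\partial_2f$ is an arbitrary homogeneous polynomial of degree $j$.

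### Step 2. A nonconstant scalar invariant

**Lemma 6.** *There are a nonconstant $\phi\in\mathcal O(\Lambda)$, a finite set $S_\phi\subset\mathfrak l$, an integer $k$ and a polynomial $\Phi$ with the following property. For every $x\in\Lambda$ and every holomorphic chart of $\Lambda$ centred at $x$, the value $\phi(x)$ is $\Phi$ evaluated on the Taylor coefficients of order at most $k$ of the fields in $S_\phi$.*

*Proof.* Let $s_j=\dim\operatorname{Sym}^j\mathbb V^*$. Choose $k$ so large that $\sum_{j\le k}s_j(1-j/n)\le0$. Put $N=\sum_{j\le k}d_j$ and
$$\mathcal T(\mathbb V)=\bigotimes_{j=0}^k{\bigwedge}^{d_j}\bigl(\operatorname{Sym}^j\mathbb V^*\otimes\mathbb V\bigr).$$
A chart at $x$ splits $k$-jets of fields into homogeneous parts. This makes $\mathcal T(T_x\Lambda)$ a direct summand of the $N$th exterior power of the jet space. For $V=(V_1,\dots,V_N)\in\mathfrak l^N$, let $W(V)(x)$ be the component of $j_x^kV_1\wedge\dots\wedge j_x^kV_N$ in this summand.

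This Wronskian does not depend on the chart. To see this, choose a basis of $j^k_x\mathfrak l$ whose leading terms form bases of the $\gamma_j(x)$. For this basis the component is the wedge of the leading terms, because every other term of the expansion has larger total degree. Leading terms are tensors. For a general $V$, we multiply by the determinant of the jets $j^k_xV_i$ in this basis. In particular, $W(V)(x)\neq0$ exactly when the $j_x^kV_i$ form a basis of $j_x^k\mathfrak l$.

Choose $V$ with $w=W(V)(p)\ne0$, and $X\in\mathfrak l^n$ with $X(p)$ a basis of $\mathbb V$. We claim that some $GL(\mathbb V)$-invariant polynomial $I$ on $\mathcal T(\mathbb V)\oplus\mathbb V^n$ has $I(0)=0$ and $I(w,X(p))\ne0$.

If not, the Hilbert–Mumford criterion [MFK] gives a one-parameter subgroup $\lambda$ with $\lambda(t)(w,X(p))\to0$ as $t\to0$. Diagonalize it as $\lambda(t)u_i=t^{\mu_i}u_i$, with dual coordinates $z_i$. Since $X(p)$ is a basis, all $\mu_i$ are positive. The monomial field $z^\alpha u_i$ has weight $\mu_i-\alpha\cdot\mu$. Let $c_{\alpha,i}$ be the corresponding coefficient functional.

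By $(*)$, the functionals $\sum_i\xi(u_i)c_{\alpha,i}$ with $|\alpha|=j$ are independent on $\gamma_j(p)$. Expanding their wedge product, we find indices $i(\alpha)$ such that the $c_{\alpha,i(\alpha)}$ are independent on $\gamma_j(p)$. Complete these to a basis of $\gamma_j(p)^*$ using further functionals $c_{\alpha,i}$. This gives a nonzero Plücker coordinate of $\gamma_j(p)$ in which every $\alpha$ occurs. Its weight is at most
$$s_j\sum_i\mu_i-\sum_{|\alpha|=j}\alpha\cdot\mu=s_j\Bigl(1-\frac jn\Bigr)\sum_i\mu_i.$$
Summing over $j$ shows that $w$ has a nonzero coordinate of weight at most $0$. This contradicts $\lambda(t)w\to0$ and proves the claim.

We may take $I$ homogeneous of some degree $a$ in its first argument. Then $a>0$, since an invariant polynomial in vectors alone is constant. By invariance, $I$ is defined for every $n$-dimensional vector space. So $\phi_0=I(W(V),X)$ is a holomorphic function on $\Lambda$, given by the same polynomial in every chart, and $\phi_0(p)\ne0$.

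Since $\dim\mathfrak l=\infty$, some nonzero $Y\in\mathfrak l$ has $j_p^kY=0$. Choose $x$ with $Y(x)\ne0$ and $\phi_0(x)\ne0$. Then $j^k_xY=\sum c_i\,j^k_xV_i$ with some $c_i\ne0$. Replace this $V_i$ by $Y$ in the definition of $\phi_0$. The resulting function $\phi$ satisfies $\phi(p)=0$ and $\phi(x)=c_i^a\phi_0(x)\neq0$. ∎

The fields in $S_\phi$ extend to $M$. Covering a compact subset of $M$ by finitely many foliation charts, we see that
$$\phi\text{ is bounded on the intersection of }\Lambda\text{ with each ball of }M.\tag{3}$$

Fix $o\in\Lambda$ with $d\phi(o)\ne0$. Let $\mathcal U$ be the set of functions $Y_1\cdots Y_j\phi$ with $j\ge0$ and $Y_i\in\mathfrak l$. The set
$$\{Y\in\mathfrak l:Yh(o)=0\text{ for all }h\in\mathcal U\}$$
is a proper subalgebra containing all fields that vanish at $o$. By primitivity it contains nothing else. Hence there are $h_1,\dots,h_n\in\mathcal U$ with independent differentials at $o$.

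For a nonempty finite set $S\subset\mathfrak l$, define a function on $\Lambda$ by
$$\|S\|=\max_{X_1,\dots,X_n\in S}|\det(X_ah_b)|.$$
Fix a set $S_0$ of $n$ fields independent at $o$. Then $\|S_0\|=|\Delta|$ for some $\Delta\in\mathcal O(\Lambda)$ with $\Delta(o)\ne0$.

### Step 3. Brackets dominate every power of $\phi$

**Lemma 7.** *For every integer $q\ge1$ there are a finite set $S_q\subset\mathfrak l$ and a constant $C_q$ such that $|\phi^q\Delta|\le C_q\|S_q\|$ on $\Lambda$.*

*Proof.* Given $S$, let $S'$ consist of all iterated brackets of length $1,\dots,k+1$ of elements of $S\cup S_\phi$. Put $\kappa=(k+1)\deg\Phi$. It suffices to prove
$$|\phi|^{1/\kappa}\,\|S\|\le C\|S'\|,\tag{4}$$
and to apply this $q\kappa$ times, starting from $S_0$.

Fix $x$ with $\|S\|(x)>0$, and choose $X_1,\dots,X_n\in S$ attaining the maximum at $x$. Put $R=\|S'\|(x)/\|S\|(x)\ge1$. By Cramer's rule, for every $Y\in S'$ the components of $Y(x)$ in the basis $X_a(x)$ have modulus at most $R$.

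Use the chart $z\mapsto\exp(X_z)x$, where $X_z=\sum z_aX_a$. In this chart, the coefficient vector $v(z)$ of a field $V\in S_\phi$ satisfies
$$\sum_{l\ge0}\frac{1}{(l+1)!}\sum_av_a(z)\,(\operatorname{ad}_{X_z}^lX_a)(x)=\sum_{l\ge0}\frac1{l!}(\operatorname{ad}_{X_z}^lV)(x).$$
This follows from the variation formula for flows, after pulling both sides back to $x$ by $\exp(X_z)$.

In the basis $X_a(x)$, the equation reads $A(z)v(z)=b(z)$ with $A(0)=\mathrm{Id}$. The Taylor coefficients of $A$ and $b$ up to order $k$ are bounded by $CR$. Those of $v$ are therefore bounded by $CR^{k+1}$. Lemma 6 gives $|\phi(x)|\le CR^\kappa$, with $C$ independent of $x$. This is (4). ∎

### Step 4. A characteristic function

Let $\mathcal J_r$ be the set of probability measures $\mu$ that have compact support in $\Lambda$, are supported in $\{d(o,\cdot)\le r\}$, and satisfy Jensen's inequality
$$\log|f(o)|\le\int\log|f|\,d\mu\qquad\text{for all }f\in\mathcal O(\Lambda).$$
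It contains the point mass at $o$. For a continuous function $u$ on $\Lambda$, put
$$T(r,u)=\sup_{\mu\in\mathcal J_r}\int\log^+|u|\,d\mu.$$
This is nondecreasing in $r$. By (3), $T(r,\phi)<\infty$ for every $r$.

**Lemma 8.** *For every nonempty finite $S\subset\mathfrak l$ there is a constant $C_S$ such that, for all $h\in\mathcal O(\Lambda)$, $r\ge0$ and $0<\varepsilon\le\frac12$,*
$$T\Bigl(r,\max_{Y\in S}|Yh|\Bigr)\le2\,T(r+\varepsilon,h)+C_S\log\frac1\varepsilon.$$

The factor $2$ does not depend on $S$, and this is what the final step uses.

*Proof.* For each $Y\in S$, let $g^Y_t$ and $\nu_Y$ be given by Lemma 4. Choose $c\in(0,1)$, depending only on $S$, so that these families are defined for $|t|\le\delta:=c\varepsilon$ and move points by at most $\varepsilon$ there.

For $y\in\Lambda$, the function $t^{-\nu_Y}\bigl(h(g_t^Yy)-h(y)\bigr)$ is holomorphic in $t$, with value $Yh(y)$ at $t=0$. The sub-mean value inequality gives
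$$\log^+|Yh(y)|\le\log^+|h(y)|+\int_0^{2\pi}\log^+|h(g^Y_{\delta e^{i\theta}}y)|\frac{d\theta}{2\pi}+\nu_Y\log\frac1\delta+\log2.\tag{5}$$

Partition $\Lambda$ into Borel sets $\Lambda_Y$ such that $Y$ attains $\max_{Y'\in S}|Y'h|$ on $\Lambda_Y$. For $\mu\in\mathcal J_r$, put
$$\mu'=\sum_{Y\in S}\int_0^{2\pi}(g^Y_{\delta e^{i\theta}})_*(\mu|_{\Lambda_Y})\,\frac{d\theta}{2\pi}.$$
This is a probability measure with compact support in $\Lambda$. By subharmonicity, $\int\log|f|\,d\mu'\ge\int\log|f|\,d\mu$ for all $f\in\mathcal O(\Lambda)$. Thus $\mu'\in\mathcal J_{r+\varepsilon}$. Integrate (5) against $\mu$ over $\Lambda_Y$ and sum over $Y$. ∎

### Step 5. The contradiction

Suppose each $h_b$ is obtained from $\phi$ by applying at most $\ell$ fields. We have $\|S\|\le n!\prod_b\max_{Y\in S}|Yh_b|$. Apply Lemma 8 at most $\ell+1$ times to each factor, with step $\varepsilon/(\ell+1)$. This gives
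$$T(r,\|S\|)\le A\,T(r+\varepsilon,\phi)+C'_S\log\frac1\varepsilon,\qquad A=n2^{\ell+1}.\tag{6}$$
The constant $A$ is independent of $S$.

For $\mu\in\mathcal J_r$, Jensen's inequality gives
$$\int\log^+|1/\Delta|\,d\mu\le T(r,\Delta)-\log|\Delta(o)|.$$
Together with Lemma 7, this yields
$$q\,T(r,\phi)\le T(r,\|S_q\|)+T(r,\|S_0\|)+C'_q.$$
Take $q=4A$ and use (6). We obtain
$$T(r,\phi)\le\tfrac12T(r+\varepsilon,\phi)+C\log\frac1\varepsilon,$$
with $C$ independent of $r$ and $\varepsilon$. Iterating with $\varepsilon=2^{-1},2^{-2},\dots,2^{-J}$ gives
$$T(r,\phi)\le2^{-J}T(r+1,\phi)+4C\log2.$$
Since $T(r+1,\phi)$ is finite, $T(r,\phi)\le4C\log2$ for all $r$.

Finally, choose $Y\in\mathfrak l$ with $Y\phi(o)\ne0$. Let $g_t$ be its family from Lemma 4, and fix a small $\delta>0$. The $j$th power of this family satisfies
$$\phi\circ g_t^{\,j}=\phi+jt^\nu Y\phi+O(t^{\nu+1}).$$
The image of the uniform measure on $|t|=\delta$ under $t\mapsto g_t^{\,j}o$ lies in some $\mathcal J_r$. Inequality (5) for this family therefore bounds $\log^+|jY\phi(o)|$ independently of $j$. This is absurd, and Theorem 5 is proved. ∎

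## 4. Proof of Theorem A

**Proposition 9.** *Let $E$ be a complete system on a simply connected manifold $M$. Suppose $M$ has a $\Gamma$-invariant partition into closed connected complex submanifolds. Let $F$ be the member through $p$.*

1. *The members are the fibres of a holomorphic fibre bundle $M\to B$. The base is simply connected, and $E$ projects to a complete system on it.*
2. *If $\mathfrak f=\mathfrak L(F)$ is finite-dimensional, then $M=P/H$ is a homogeneous extension of $B$. The group $G$ acts effectively on $F$ with Lie algebra $\mathfrak f$, and the Lie algebra generated by the $\tilde E_i$ spans $TP$.*

*Proof of (1).* Choose $\tau_s$ transverse to $F$ at $p$, as in Lemma 4, with $s$ in a small polydisc $U$. Define $\Psi:U\times F\to M$ by $\Psi(s,y)=\tau_sy$.

If $\tau_sF$ meets $\tau_tF$, the two coincide. Then $y=\tau_s^{-1}\tau_tp$ is a point of $F$ near $p$ with $\Psi(s,y)=\Psi(t,p)$. Local injectivity of $\Psi$ at $(0,p)$ forces $s=t$. So $\Psi$ is an injective holomorphic map between manifolds of equal dimension, hence a biholomorphism onto an open set.

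The $\Gamma$-translates of $\Psi$ give holomorphic charts on the quotient $B$, and local trivializations. To see that $B$ is Hausdorff, let $x_j\to x$ and $y_j\to y$, with $x_j$ and $y_j$ in the same member. For a local section $\sigma$ at $x$, the points $\sigma_{x_j}^{-1}y_j$ lie in the member through $x$ and converge to $y$. So the equivalence relation is closed.

The base is simply connected because the fibres are connected. The flows descend to $B$ and define a system $\bar E$. A path of finite length in $B$ solves $\dot b=\bar E_{a(t)}(b)$ with $\int|a|<\infty$. A lift solving $\dot x=E_{a(t)}(x)$ has finite length, so it exists throughout and converges. Hence $b(t)$ converges, and $\bar E$ is complete.

*Proof of (2).* We first show that the fields in $\mathfrak f$ are complete. Let $\mathfrak f'\subset\mathfrak f$ consist of the initial velocities, restricted to $F$, of holomorphic families in $\Gamma_F$ starting at $1$. This is a linear subspace. It contains all velocities of any holomorphic family $g_t$ in $\Gamma_F$, as one sees from $g_{t+s}g_t^{-1}$.

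By (F1), Lemma 4 applies to each $V\in\mathfrak f$. It gives velocities $\nu t^{\nu-1}V+O(t^\nu)$. Subspaces of $\mathfrak f$ are closed, so $V\in\mathfrak f'$. Thus $\mathfrak f'=\mathfrak f$.

Multiplying families, we obtain a holomorphic family $k_s$ in $\Gamma_F$, for $s$ near $0\in\mathbb C^{\dim\mathfrak f}$, with $k_0=1$ and with $\omega=(dk\circ k^{-1})|_F$ an $\mathfrak f$-valued coframe. For $V\in\mathfrak f$, solve $\omega(\dot s)=V$ with $s(0)=0$. Then $k_{s(t)}$ is the flow of $V$ on all of $F$ for small complex $t$. So $V$ is complete.

By Palais's theorem [P], a finite-dimensional Lie algebra of complete fields integrates to a group action. We obtain a connected complex Lie group $G$, with Lie algebra $\mathfrak f$, acting effectively and transitively on $F$.

A smooth path in $\Gamma_F$ starting at $1$ restricts to a path in $G$, by integrating its $\mathfrak f$-valued velocity. Lemma 1, applied to $B$, therefore gives $\Gamma_F|_F\subset G$. Integrating along rays shows likewise that holomorphic families in $\Gamma_F$ restrict to holomorphic maps into $G$.

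Let $P$ be the set of maps $g\circ\gamma:F\to M$ with $g\in\Gamma$ and $\gamma\in G$. It projects to $B$, and $G$ acts simply transitively on each fibre, on the right. Local sections for $B$ trivialize $P$ with holomorphic transition functions. So $P$ is a holomorphic principal bundle, and evaluation at $p$ identifies $P/G_p$ with $M$. The left actions of the $e_i(t)$ are holomorphic and commute with $G$. Their generators are the required fields $\tilde E_i$.

Finally, consider a Lie polynomial in the $\tilde E_i$ that induces a field $V\in\mathfrak g$ tangent to a fibre $F_b$. It is vertical along $P_b$, and is given there by $V|_{F_b}$. By (F1), these restrictions give all vertical directions. ∎

**Complete systems are cascades.** We use induction on $\dim M$. Take the foliation of Lemma 3. By Theorem 5 and (F1), $\mathfrak L(\Lambda)$ is finite-dimensional.

Let $\mathfrak k_x\subset\mathfrak G$ be the space of fields vanishing on the leaf through $x$. It has finite codimension. Since $g_*\mathfrak k_x=\mathfrak k_{gx}$, this codimension is independent of $x$. Therefore
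$$Z_x:=\{y:\mathfrak k_y=\mathfrak k_x\}=\{y:\mathfrak k_x\subset\mathfrak k_y\}.$$
This is a closed analytic set. Indeed, in a foliation chart it is the common zero set of all leafwise derivatives, of all orders $\ge0$, of the fields in $\mathfrak k_x$.

The sets $Z_x$ form a $\Gamma$-invariant partition of $M$. The stabilizer of each one acts transitively on it, so each one is smooth. Their connected components are unions of leaves, and so have positive dimension.

Let $F$ be the component through $p$. Since $\mathfrak k_p$ vanishes on $F$, the algebra $\mathfrak L(F)$ is finite-dimensional. By Proposition 9, $M$ is a homogeneous extension of a complete system on a simply connected manifold of smaller dimension. The induction hypothesis applies to that system.

**Cascades are complete.** Let $M$ be a homogeneous extension of a complete system on $B$. A path $x(t)$, $0\le t<1$, of finite length solves $\dot x=E_{a(t)}(x)$ with $\int|a|<\infty$. Its projection $b(t)$ has finite length and converges. In a trivialization near the limit, we can write $x(t)=(b(t),\gamma(t)y_0)$, where
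$$\dot\gamma\gamma^{-1}=\sum_i a_i(t)\,\xi_i(b(t)).$$
Thus $\gamma$ has finite length for a right-invariant metric on $G$. Such a metric is complete, so $\gamma(t)$ and $x(t)$ converge. This proves Theorem A. ∎

In a cascade on a simply connected manifold, every stage $P/H$ is simply connected. Each $H$ is then connected, because $P/H^\circ\to P/H$ is a connected covering.

## 5. Proofs of Theorems C and B

**Proof of Theorem C.** We use Mostow's theorem [M]. If $H\subset G$ are connected Lie groups with $H$ closed, and $L\subset K$ are respective maximal compact subgroups, then $G/H$ is $K$-equivariantly diffeomorphic to $K\times_LV$ for a real representation $V$ of $L$.

Suppose a stage $B$ of the cascade is a vector bundle $\pi:B\to S$ over a compact tower. The next principal bundle $P\to B$ has a smooth reduction to $K$. This reduction is isomorphic to $\pi^*R$ for a principal $K$-bundle $R\to S$. Hence $P/H\cong\pi^*R\times_LV$, which is a vector bundle over $R/L$. This proves the first assertion.

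For the converse, we construct inductively a Stein manifold $X$ that carries a cascade and is homotopy equivalent to a given tower $S$. Consider the next step $R/L$. Pull $R$ back to $X$ and extend its structure group to $K^{\mathbb C}$. By Grauert's Oka principle [Gr], the result is topologically isomorphic to a holomorphic principal bundle $P$.

The manifold $P/L^{\mathbb C}$ is homotopy equivalent to $R/L$. It is Stein, because a holomorphic bundle with Stein base, Stein fibre and connected complex Lie structure group is Stein [MM]. By Cartan's Theorems A and B, $P$ has a holomorphic connection, and its adjoint bundle is spanned by finitely many sections. These sections, together with the horizontal lifts of the system on $X$, give a cascade on $P/L^{\mathbb C}$. (We append zero fields at the earlier stages.)

It remains to turn a cascade $E$ on a Stein manifold $X$ into a frame. Let $N=\ker(\mathcal O_X^m\to TX)$. Choose a holomorphic projection $\operatorname{pr}:\mathcal O^m_X\to N$ and a holomorphic connection on $N$. On the total space of $N$, put
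$$\hat E_a=(E_a)^{\rm horizontal}+(\operatorname{pr}a)^{\rm vertical},\qquad a\in\mathbb C^m.$$
If $\hat E_a$ vanishes at a point over $x$, then $a\in N_x$ and $a=\operatorname{pr}a=0$. So $\hat E$ is a frame. It is affine on the fibres, so it is a homogeneous extension of $E$. By Theorem A, the Stein manifold $N$ is complete Chern-flat.

The homotopy sequences of a simply connected compact tower show that $\pi_*\otimes\mathbb Q$ is finite-dimensional. This is rational ellipticity, and it implies $\chi\ge0$ [H].

Finally, the nontrivial $S^2$-bundle over $S^2$ is a compact tower. A simply connected homogeneous space is homotopy equivalent to a closed manifold $K/L$. In dimension four, these are $S^4$, $\mathbb{CP}^2$ and $S^2\times S^2$ [I]. None of them has an odd intersection form of rank two, as this bundle does. ∎

**Proof of Theorem B.** The compact tower associated with $M$ is simply connected and rationally acyclic, so it is a point. Hence every fibre $G/H$ in the cascade is contractible.

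Suppose inductively that a stage $B$ has coordinates of the form (1). The next principal bundle $P\to B$ is trivial [Gr], so we may replace $G$ by its universal cover. The subgroup $H$ remains connected.

Since $G/H$ is contractible, $H$ contains a maximal compact subgroup of $G$. Being complex, it then contains a Levi factor $\Sigma$. Write $G=\Sigma\ltimes R$, with $R$ simply connected and solvable. Then $H=\Sigma\ltimes(R\cap H)$, and $R\cap H$ is connected.

Let $R=R_0\supset R_1\supset\cdots$ be the derived series, and put $H_i=R_iH$. These groups decrease from $G$ to $H$. Connected Lie subgroups of $R$ are closed and contractible. Hence each $H_i$ is closed, and each $H_i/H_{i+1}$ is contractible.

The group $R_i$ acts transitively on $H_i/H_{i+1}$ through the abelian group $R_i/R_{i+1}$. Its image is therefore a simply transitive vector group, normalized by $H_i$. So $H_i/H_{i+1}$ is a complex affine space on which $H_i$ acts affinely.

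Now factor $P/H\to B$ through the manifolds $P/H_i$. Inductively, $P/H_i$ is biholomorphic to a Euclidean space, so the principal $H_i$-bundle $P\to P/H_i$ is trivial. In a trivialization, the fields on $P/H_{i+1}$ are affine in the new coordinates, with coefficients holomorphic in the old ones. This is (1).

Conversely, a frame of the form (1) is a cascade, so it is complete. ∎

## 6. Proof of Theorem D

We use the classical list of finite-dimensional primitive Lie algebras of vector fields in dimension $d\le3$ ([L]; see [D] for Morozov's general classification). Their simply connected homogeneous models are:

- $\mathbb C^d$, with an algebra of affine fields containing the translations;
- $\mathbb P^d$ and the projective quadric threefold;
- $SL_2(\mathbb C)$, with the two-sided action.

For $d=2$, the affine algebras are $\mathfrak{sl}_2\ltimes\mathbb C^2$ and $\mathfrak{gl}_2\ltimes\mathbb C^2$. The two-dimensional models have no nontrivial equivariant automorphisms, and hence no proper equivariant quotients.

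We also use the fact that a globally generated bundle of degree zero on $\mathbb P^1$ is trivial. Such a bundle receives no nonzero map from $T\mathbb P^1$. So if a manifold has globally generated tangent bundle, and its canonical bundle has a holomorphic connection, then it contains no rational curve. This applies in particular to parallelizable manifolds.

**Lemma 10.** *A complete system on a simply connected manifold of dimension $1$, $2$ or $3$ has a fibration as in Proposition 9(2) with $\dim F>0$ and $\mathfrak f$ primitive.*

*Proof.* Such fibrations with $\dim F>0$ exist by §4. Choose one with $\dim F$ minimal, and suppose $\mathfrak f$ is not primitive. Then $\dim F\ge2$, so $B$ is a point, $\mathbb C$ or $\mathbb P^1$. Hence $\pi_1(F)$, a quotient of $\pi_2(B)$, is cyclic.

Choose a maximal subalgebra $\mathfrak m\supsetneq\operatorname{Lie}H$ of $\mathfrak f$, with connected subgroup $H'$. If $\mathfrak m$ is its own normalizer, then $H'$ is closed. Otherwise $\mathfrak m$ is an ideal of codimension one, and it defines an invariant closed 1-form on $F$. The period group of this form is cyclic, hence discrete. So its leaves are closed, and again $H'$ is closed.

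In both cases, $P/H\to P/H'$ contradicts minimality. ∎

**Lemma 11.** *Let $E$ be a frame, and let $M\to B$ be as in Proposition 9(2) with $\dim F=1$. Then $F$ is $\mathbb C$, $\mathbb C^*$ or an elliptic curve. The line bundle $\mathcal V$ of infinitesimal translations of the fibres is isomorphic to $K_B$, and $B$ contains no rational curve.*

*Proof.* The fibre is a homogeneous curve other than $\mathbb P^1$. Let $N=\ker(\mathcal O^n_B\to TB)$, so that $N\cong K_B$. For $0\ne a\in N_b$, the field $E_a|_{F_b}$ is complete and has no zeros. It is therefore an infinitesimal translation. Thus $\mathcal V\cong N$.

If $F\ne\mathbb C$, then $G$ is the translation group and $\mathcal V$ is trivial. If $F=\mathbb C$, the linear part of $E_a$ is a lift of $\bar E_a$ to $\mathcal V$. It vanishes over $b$ whenever $a\in N_b$, so over $b$ it depends only on $\bar E_a(b)$. These lifts define a holomorphic connection on $\mathcal V$.

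In both cases $K_B$ has a holomorphic connection, so $B$ contains no rational curve. ∎

### Surfaces

Apply Lemma 10. If $\dim F=2$, then $M=\mathbb C^2$. If $\dim F=1$, then $B=\mathbb C$ by Lemma 11, so $F$ is simply connected and $F=\mathbb C$. In either case $M$ is contractible, and Theorem B applies.

Suppose (1) has a single block. Then the polynomial $\det(E_1,E_2)$ has no zeros, so it is constant. After a linear change of coordinates, the matrix with columns $E_1,E_2$ is $\mathrm{Id}+N(z)$, with $N(z)$ linear in $z$ and nilpotent. A linear space of nilpotent $2\times2$ matrices has dimension at most one. So some nonzero linear function $z_1$ has $E_1z_1$ and $E_2z_1$ constant.

In all cases we may therefore assume that
$$E_i=\alpha_i(z_1)\partial_1+\bigl(a_i(z_1)z_2+b_i(z_1)\bigr)\partial_2,\qquad\alpha_i\text{ affine}.$$
A constant unitary change of frame makes $\alpha_1$ constant. If $\alpha_1=0$, then $\alpha_2$ has no zeros and is constant, and we swap the two fields. Rescale $z_1$ so that $\alpha_1=1$. Solving a linear ODE gives a fibrewise affine change of $z_2$ after which $E_1=\partial_1$.

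The $\partial_2$-coefficient of $E_2$ is now affine in $z_2$ and has no zeros. Hence
$$E_2=-(\lambda z_1+\mu)\partial_1+e^{-\rho(z_1)}\partial_2.$$
The dual coframe is the one stated. ∎

### Threefolds

We first record a fact about affine bundles of rank one or two over $\mathbb P^1$ that arise from Lemma 10. Let $\mathcal V$ be the bundle of translations. Then $\operatorname{ad}P/\mathcal V$ is $\operatorname{End}\mathcal V$ or its trace-free part, and has degree zero. So $\mathcal A=TP/G$ satisfies
$$\deg\mathcal A=2+\deg\mathcal V.\tag{7}$$
By Proposition 9, $\mathcal A$ is globally generated by the Lie algebra $\tilde{\mathfrak g}$ that the $\tilde E_i$ generate.

Now apply Lemma 10 to $M$.

**Case $\dim F=3$.** Since $M$ has no rational curves, it is $\mathbb C^3$ or $SL_2(\mathbb C)$.

**Case $\dim F=2$.** Here $F=\mathbb C^2$. If $B=\mathbb C$, then $M\cong\mathbb C^3$.

Suppose $B=\mathbb P^1$. Since $c_1(M)=0$, (7) gives $\deg\mathcal A=0$. So $\mathcal A$ is trivial, and evaluation $\tilde{\mathfrak g}\to\mathcal A_b$ is bijective. The subalgebra of $\tilde{\mathfrak g}$ consisting of the fields that are vertical over $b$ is thus isomorphic to $\mathfrak f$.

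The image of $\tilde{\mathfrak g}$ on $\mathbb P^1$ has no common zero, so it is all of $\mathfrak{sl}_2$. Hence $\mathfrak f$ surjects onto a two-dimensional Borel subalgebra. This is impossible, because $\mathfrak{sl}_2\ltimes\mathbb C^2$ is perfect and has codimension at most one in $\mathfrak f$.

**Case $\dim F=1$.** If $B$ is contractible, then $F=\mathbb C$ and $M\cong\mathbb C^3$. Otherwise apply Lemma 10 to $B$, which has no rational curves by Lemma 11. We find that $B$ fibres over $\mathbb P^1$. The fibre has cyclic fundamental group, so it is $\mathbb C$ or $\mathbb C^*$.

*(a) The fibre of $B\to\mathbb P^1$ is $\mathbb C$.* This affine bundle has no section, so its translation bundle has degree at most $-2$. By (7), the degree is exactly $-2$. Since $H^1(\mathcal O(-2))\cong\mathbb C$, there is only one such surface, namely $Q=SL_2/\mathbb C^*$.

As $\pi_2(Q)=\mathbb Z$, the fibre $F$ is $\mathbb C$ or $\mathbb C^*$. If $F=\mathbb C$, then $M\cong Q\times\mathbb C$, because $K_Q$ is trivial and $Q$ is Stein. If $F=\mathbb C^*$, then $M$ is a principal $\mathbb C^*$-bundle whose class generates $\operatorname{Pic}Q=H^2(Q;\mathbb Z)$. So $M\cong SL_2(\mathbb C)$.

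*(b) The fibre of $B\to\mathbb P^1$ is $\mathbb C^*$.* Then $B=\mathbb C^2\setminus\{0\}$. The fields $\bar E_i$ commute with scalar multiplication, so they are linear. The algebra they generate is transitive, so it contains $\mathfrak{sl}_2$. Since $\pi_2(B)=0$, we have $F=\mathbb C$. The translation bundle $K_B$ is trivial.

Choose fibre coordinates $w_1$ over $\{x\neq0\}$ and $w_2$ over $\{y\ne0\}$ such that
$$w_2-w_1=\alpha=\sum_{a,b\ge1}c_{ab}x^{-a}y^{-b}.$$
For $V\in\mathfrak g$ we have $Vw_l=f_Vw_l+\beta_l$. Here $\beta_l$ is holomorphic on the $l$th open set, and $f_V$ is entire by Hartogs's theorem. Hence $\bar V\alpha-f_V\alpha=\beta_2-\beta_1$ contains no monomial with both exponents negative.

Also, $f_{[V,V']}=\bar Vf_{V'}-\bar V'f_V$ vanishes at the origin. So we can lift $x\partial_y$ and $y\partial_x$ to fields $V$ with $f_V(0)=0$. Put $n_j=\sum_{a+b=j}|c_{ab}|$. Comparing coefficients for these two fields gives, for some $C>0$,
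$$n_j\le\sum_{l\ge1}C^ln_{j+l}\qquad(j\ge3).$$
Since $\alpha$ is entire in $(1/x,1/y)$, the number $\sup_{j\ge3}(3C)^jn_j$ is finite. The inequality bounds it by half of itself, so it is zero. Thus $\alpha=c/(xy)$.

If $c=0$, then $M=B\times\mathbb C$, and the fields $E_i$ extend to $\mathbb C^3$. Their determinant has no zeros off the line $x=y=0$, and hence no zeros at all. But all the $E_i$ are tangent to that line, which is a contradiction.

So we may normalize $c=1$. Then $M\cong\{xv-yu=1\}=SL_2(\mathbb C)$, through $w_1=u/x$ and $w_2=v/y$.

The groups $\mathbb C^3$ and $SL_2(\mathbb C)$ carry invariant complete Chern-flat metrics, and $Q\times\mathbb C$ carries one by [LWY]. This proves Theorem D. ∎
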